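\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Xx}{{\mathcal X}}
\newcommand{\Yy}{{\mathcal Y}}
\newcommand{\Ww}{{\mathcal W}}
\newcommand{\Vv}{{\mathcal V}}
\newcommand{\Uu}{{\mathcal U}}
\newcommand{\Qq}{{\mathcal Q}}
\newcommand{\bX}{{\bf X}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\less}{{\smallsetminus}}
\newcommand{\XG}{\Xx_\Vv^{\less G}}
\newcommand{\Mor}{{\rm Mor}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\id}{{\rm id}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\rd}{{\rm d}}
\newcommand{\rD}{{\rm D}}
\newcommand{\rT}{{\rm T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\tf}{\widetilde f}
\newcommand{\er}{\hfill$\Diamond$}
\newcommand{\MS}{\medskip}
\newcommand{\NI}{\noindent}

\newtheorem{thm}{Theorem}[section]
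\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newenvironment{ilist}
 {\begin{enumerate}[label={\rm(\roman*)},leftmargin=2.2em,itemsep=.5ex]}
 {\end{enumerate}}
\newenvironment{alist}
 {\begin{enumerate}[label={\rm(\alph*)},leftmargin=2.2em,itemsep=.5ex]}
 {\end{enumerate}}

\title[Frames and global polyfold stabilizations]
{Frames and the global stabilization of polyfold Fredholm sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McDuff and Wehrheim proved that a polyfold Fredholm section with compact
zero set has a global stabilization: it becomes transverse after adding one
finite dimensional space of perturbations, which is equivariant under one
finite group. We give a short proof of their theorem. The groupoid that
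carries the stabilization is defined as a pullback, so that no composition
law has to be constructed. The group action, the nonsingular subgroupoid,
and the functoriality and equivariance of the stabilization are then all
read off from a single locally constant cocycle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the polyfold theory of Hofer--Wysocki--Zehnder \cite{HWZ}, a compactified
moduli space of pseudoholomorphic curves appears as the zero set $S$ of a
sc-Fredholm section $f:\Xx\to\Ww$ over an \'etale proper groupoid. The
problem of making $f$ transverse has a local and a global part.
\begin{alist}
\item Near each point of $S$, the groupoid is given by the action of a finite
group $G_i$ on an open set $U_i$, and the cokernel of $f$ is covered by an
equivariant map $\tau_i$ from a finite dimensional representation $E_i$.
\item The sections $\tau_i(\cdot,e_i)$ are usually not $G_i$-equivariant. To
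add two of them one must therefore specify how the two charts are to be
identified, and these identifications have to be organized over all of $S$.
\end{alist}
The global stabilization theorem of McDuff--Wehrheim \cite[Thm.~2.1.2]{MW}
settles (b). It replaces $\Xx$ near $S$ by an equivalent groupoid $\Xx_\Vv$
with an action of $G=\prod G_i$, and finds a subgroupoid $\XG$ without
isotropy over which the $\tau_i$ add up to a $G$-equivariant functor $\tau$.
The $G$-orbit of $\tau(\cdot,e)$ is then a transverse multivalued perturbation
for almost every small $e\in E=\prod E_i$.

This result grew out of the theory of Kuranishi atlases. Cover reductions and
the removal of morphisms are used in \cite{MWiso}. Fiber products of orbifold
charts serve as transition charts in Pardon \cite[\S2.1.2]{P} and McDuff
\cite{Morb}, and the polyfold construction is outlined in
\cite[Rmk.~1.3.8]{Mfund}. The only complete proof that we know is the one in
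\cite{MW}. Like \cite[Prop.~2.3]{Morb}, it rebuilds a groupoid from an atlas.
One writes down a composition law, with six cases, and proves that it is
associative \cite[\S4.2]{MW}. One then defines a map to $\Xx$ and proves that
it is a fully faithful functor \cite[\S5.2]{MW}. Finally, one obtains $\XG$ and
$\tau$ by completing a smaller category to a groupoid and extending functors to
the completion \cite[\S\S3.2, 3.3, 4.3]{MW}. The proof given here needs none of
these three steps.

\subsection{Overview of constructions}\label{ss:overview}
Call a morphism from an object $x$ of $\Xx$ to a point of $U_i$ an
{\bf $i$-frame} at $x$. It is what one needs in order to transport $\tau_i$ to
the fiber over $x$. We proceed as follows.
\begin{ilist}
\item An object of $\Xx_\Vv$ is an object of $\Xx$ together with some frames.
A morphism is any morphism of the underlying objects. Thus $\Xx_\Vv$ is a
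groupoid, and maps fully faithfully to $\Xx$, by definition.
\item A morphism $\phi$ matches the $i$-frames at its two ends up to an element
$c_i(\phi)\in G_i$. Lemma~\ref{lem:c} shows that $c=(c_i)$ is a cocycle whose
values can be prescribed. This gives the $G$-action, and $\XG$ is defined by
equations $c_i=1$.
\item The stabilization $\tau$ is a weighted sum of the transported $\tau_i$.
It satisfies
$$
\phi\cdot\tau(u,e)=\tau\bigl(v,c(\phi)e\bigr)
\qquad\text{for every morphism }\phi:u\to v .
$$
This identity yields functoriality, equivariance, uniform transversality, and
the global structure of the associated multisections.
\end{ilist}
The object spaces, the minimal index sets $H$ of \S\ref{ss:prune}, and the
formula for $\tau$ are due to McDuff--Wehrheim, and we arrive at the same
diagram as they do; see Remark~\ref{rmk:same}. Pullback groupoids are standard
\cite[Ch.~5]{MM}, and the $i$-frames form the usual Hilsum--Skandalis bibundle
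of the chart $U_i$; see \cite{L}. Our contribution is to deduce the theorem
from these two notions by means of the cocycle $c$.

\MS\NI{\bf Note to the reader:} The proof occupies
\S\ref{sec:pull}--\S\ref{ss:tau}. It uses no result of \cite{MW}, and from
polyfold theory only the local facts listed in \S\ref{ss:scale}. The theorem
starts from a choice of local data, and Appendix~\ref{app} shows that such data
always exist.

\section{Terminology and main results}

\subsection{Statement of main theorems}\label{ss:main}
As in \cite{MW}, M-polyfolds are tame and admit sc-smooth bump functions
(equivalently, partitions of unity; see \cite[\S5.5]{HWZ}). A map is
{\bf \'etale} if it is a local sc-diffeomorphism. Unlike \cite{MW}, we compose
morphisms from right to left, so that $m'm$ means $m$ followed by $m'$.

\begin{defn}\label{def:poly}\leavevmode
\begin{ilist}
\item An {\bf \'etale groupoid} $\Xx=(X,\bX)$ has M-polyfolds of objects and
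morphisms, sc-smooth structure maps, and \'etale source and target maps $s,t$.
We write $\pi:X\to|\Xx|$ for the projection to the orbit space, $|U|:=\pi(U)$,
and $\Xx|_U$ for the full subgroupoid on $U\subset X$. The groupoid is
{\bf nonsingular} if any two objects are joined by at most one morphism. It is
an {\bf ep-groupoid} if $|\Xx|$ is paracompact and every object has a closed
neighbourhood $C$ for which $t:s^{-1}(C)\to X$ is proper. In that case $|\Xx|$
is metrizable \cite[Thm.~7.3.1]{HWZ}. An {\bf equivalence} is a fully faithful
\'etale functor that induces a homeomorphism of orbit spaces.

\item A {\bf strong bundle} over $\Xx$ is a strong bundle $P:W\to X$ on which
the morphisms act by a strong bundle map $(m,w)\mapsto m\cdot w$, taking
$W_{s(m)}$ to $W_{t(m)}$. Here $W[1]\subset W$ denotes the bundle of vectors
with one extra level of regularity, and a {\bf strong bundle map} is a fiberwise
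linear map that is sc-smooth on both $W$ and $W[1]$. The pairs
$(m,w):w\to m\cdot w$ are the morphisms of an \'etale groupoid $\Ww$. A
{\bf strong bundle equivalence} is a local isomorphism of strong bundles that
covers an equivalence and is an equivalence on $\Ww$ and on $\Ww[1]$.

\item A {\bf sc-Fredholm section functor} $f:\Xx\to\Ww$ is a sc-Fredholm
section of $W$ with $f(t(m))=m\cdot f(s(m))$ for all $m$. An {\bf orientation}
of $f$ is a continuous, morphism invariant section of its orientation bundle
\cite[Def.~12.5.4]{HWZ}.

\item A zero $z$ of a sc-Fredholm section is {\bf regular} if the linearization
maps the reduced tangent space $\rT^R_z$ onto the fiber. Equivalently, the
section is transverse at $z$ and in general position to the
boundary.\footnote{General position \cite[Def.~5.3.9]{HWZ} means that the
kernel of the surjective linearization has a sc-complement inside $\rT^R_z$,
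which clearly implies regularity. Conversely, at a regular zero any
sc-complement in $\rT^R_z$ of the finite dimensional smooth subspace
$\ker\cap\,\rT^R_z$ is a complement of the whole kernel.}

\item An {\bf auxiliary norm} is a continuous, morphism invariant function
$N:W[1]\to[0,\infty)$ that is a complete norm on each fiber, such that
$w_k\to0_x$ in $W[1]$ whenever $P(w_k)\to x$ and $N(w_k)\to0$. If
$\Uu\supset f^{-1}(0)$ is open and saturated, then $(N,\Uu)$ {\bf controls
compactness} if $|\{x\in\Uu : f(x)\in W[1],\ N(f(x))\le1\}|$ has compact
closure in $|\Xx|$.

\item An {\bf inner action} of a finite group $G$ on $\Xx$ is an \'etale map
$\al:G\times X\to\bX$, written $\al(g,x):x\to g*x$, such that
\begin{equation}\label{eq:inner}
\al(1,x)=\id_x,\qquad \al(hg,x)=\al(h,g*x)\,\al(g,x).
\end{equation}
Then $G$ acts on $\Xx$ by \'etale functors, with
$g*m:=\al(g,t(m))\,m\,\al(g,s(m))^{-1}$, and acts trivially on $|\Xx|$. The
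{\bf natural lift} to $\Ww$ is the inner action $(g,w)\mapsto(\al(g,Pw),w)$,
for which $g*w=\al(g,Pw)\cdot w$ and $g*(m,w)=(g*m,g*w)$.

\item A {\bf local uniformizer} $(U,G,\Ga)$ is an open set $U\subset X$ with an
inner action $\Ga$ of a finite group $G$ on $\Xx|_U$ such that
$\Ga:G\times U\to\Mor(U,U)$ is bijective, and hence a sc-diffeomorphism.
\end{ilist}
\end{defn}

From now on $f:\Xx\to\Ww$ is a sc-Fredholm section functor over an ep-groupoid,
and $S:=|f^{-1}(0)|$ is compact.

\begin{defn}\label{def:data}
{\bf Stabilization data} for $f$ consist of the following.
\begin{alist}
\item Local uniformizers $(U_i,G_i,\Ga_i)$, $1\le i\le n$, with footprints
$F_i:=|U_i|$, such that $S\subset F:=\bigcup F_i$.

\item {\bf Local Fredholm stabilizations}: finite dimensional representations
$E_i$ of $G_i$ with invariant norms, and sc-smooth maps
$\tau_i:U_i\times E_i\to W[1]$ such that $\tau_i(y,\cdot)$ maps $E_i$ linearly
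to $W_y$, $N(\tau_i(y,e))\le\|e\|$, and
\begin{align}
\tau_i(g*y,ge)&=\Ga_i(g,y)\cdot\tau_i(y,e)
  &&\text{for all } g\in G_i, \label{eq:loceq}\\
W_y&=\rD f(y)(\rT^R_yX)+\tau_i(y,E_i)
  &&\text{if } f(y)=0. \label{eq:locsurj}
\end{align}

\item A sc-smooth partition of unity $(\be_i)$ on $F$ with supports
$C_i\subset F_i$,\footnote{A function on an open subset of $|\Xx|$ is
identified with its pullback to $X$, and its support is taken in that open
subset.} and a compatible {\bf cover reduction}. The latter consists of open
sets $F'_I\subset\bigcap_{i\in I}F_i$, indexed by the nonempty
$I\subset\{1,\dots,n\}$, such that $S\subset F':=\bigcup F'_I$ and
$$
F'_I\cap F'_J=\emptyset\ \text{ unless } I\subset J \text{ or } J\subset I,
\qquad F'_I\cap C_j=\emptyset\ \text{ for } j\notin I .
$$

\item A pair $(N,\Uu)$ that controls compactness, with the norm $N$ used in (b)
and with $|\cl_X(\Uu)|\subset F'$, and a sc-smooth function $\be:F'\to[0,1]$
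that is supported in $|\Uu|$ and equals $1$ near $S$.
\end{alist}
We put $G:=\prod_iG_i$ and $G_I:=\prod_{i\in I}G_i\subset G$, with projection
$g\mapsto g|_I$. The group $G$ acts factorwise on $E:=\prod_iE_i$ and preserves
the norm $\|e\|:=\sum_i\|e_i\|$.
\end{defn}

Every choice of data allowed in \cite[Thm.~5.4.2]{MW} is of this kind. That
paper also puts conditions on the closures of the $F'_I$ and on $\tau_i$ outside
$U_i$, which we do not need. The following is \cite[Thm.~2.1.2]{MW}.

\begin{thm}[{\bf Global stabilization}]\label{thm:main}
Stabilization data for $f$ determine an open set $V\subset X$ with
$|V|=F'\supset|\cl_X(\Uu)|\supset S$ and a commutative diagram of \'etale
groupoids
$$
\xymatrix@C=3em{
\XG\times E\ar[d]_{\pr}\ar[r]^-{\tau}
 & \Ww_\Vv\ar[d]_{P_\Vv}\ar[r]^{\Psi} & \Ww|_V\ar[d]_{P}\\
\XG\ar[r]^{\iota}
 & \Xx_\Vv\ar@/_1pc/[u]_{f_\Vv}\ar[r]^{\psi} & \Xx|_V\ar@/_1pc/[u]_{f}
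}
$$
in which $E$ has only identity morphisms, such that the following holds.
\begin{ilist}
\item The orbit spaces of the full subgroupoids $\Xx|_V$ and $\Ww|_V$, on $V$
and $P^{-1}(V)$, are naturally homeomorphic to $|V|\subset|\Xx|$ and
$|P|^{-1}(|V|)\subset|\Ww|$.

\item $\Xx_\Vv$ is an ep-groupoid whose object space $X_\Vv=\bigsqcup_IV_I$ is
a disjoint union of local uniformizers $(V_I,G_I,\Ga_I)$; thus
$\Mor(V_I,V_I)\cong G_I\times V_I$. The formula $\al(g,u)=\Ga_I(g|_I,u)$,
$u\in V_I$, defines an inner action of $G$. The functor $\psi$ maps $V_I$ to
$U_{\min I}$, and is a finite-to-one equivalence that is surjective on objects.
In particular $|\psi|:|\Xx_\Vv|\to|V|$ is a homeomorphism.

\item $\Ww_\Vv=\psi^*\Ww$ and $f_\Vv=\psi^*f$ are the pullbacks, and the
canonical map $\Psi$ is a strong bundle equivalence. Both $P_\Vv$ and $f_\Vv$
are equivariant for the natural lift of the $G$-action. The section $f_\Vv$ is
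sc-Fredholm, $|\psi|$ maps $|f_\Vv^{-1}(0)|$ homeomorphically onto $S$, and
orientations of $f$ pull back to orientations of $f_\Vv$.

\item $\XG$ is a nonsingular, $G$-invariant, \'etale subgroupoid of $\Xx_\Vv$,
in general not proper, with object space $X_\Vv$. The equivariant inclusion
$\iota$ induces a homeomorphism $|\XG|/G\to|\Xx_\Vv|$. Moreover, $\XG$ is the
groupoid completion of an \'etale poset: it is generated by an open subcategory
$\Qq$ whose morphisms define a partial order on $X_\Vv$.

\item $\tau$ is a $G$-equivariant functor and a strong bundle map. The pair
$(N_\Vv,\Uu_\Vv):=(N\circ\Psi,\psi^{-1}(\Uu))$ controls compactness of $f_\Vv$,
and there is a $G$-invariant open ball $O\subset E$ about $0$ such that
\begin{enumerate}[label={\rm(\arabic*)}]
\item $N_\Vv(\tau(u,e))<1$ for all $u\in X_\Vv$ and $e\in O$;
\item the support of $\tau(\cdot,e)$ lies in $\Uu_\Vv$ for all $e\in E$;
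\item on $X_\Vv\times O$, the section $\tf(u,e):=f_\Vv(u)-\tau(u,e)$ is
transverse to the zero section and in general position to the boundary.
\end{enumerate}
\end{ilist}
\end{thm}

The next result records the perturbations that the theorem provides. It is part
of \cite[Cor.~2.1.3]{MW}. The other applications in \cite{MW}, such as the
fundamental class in \v{C}ech homology, are not treated here.

\begin{cor}\label{cor:multi}
For $e\in E$ and $h\in G$ let $\mathfrak s_h:=\tau(\cdot,he)$.
\begin{ilist}
\item The formula
$\Lambda_e(w):=\frac1{\#G}\,\#\{h\in G:\mathfrak s_h(P_\Vv w)=w\}$ defines a
sc$^+$-multisection functor $\Ww_\Vv\to\Q^{\ge0}$. It is {\bf globally
structured}: the morphisms $\phi:u\to v$ determine locally constant
permutations $\kappa_\phi$ of $G$ with
$\phi\cdot\mathfrak s_h(u)=\mathfrak s_{\kappa_\phi(h)}(v)$.
\item For $e\in O$ the solution set $|\{\Lambda_e\circ f_\Vv>0\}|$ is compact.
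For all $e\in O$ outside a meagre set of measure zero, every zero of every
branch $f_\Vv-\mathfrak s_h$ is regular.
\end{ilist}
\end{cor}

\subsection{Scale calculus}\label{ss:scale}
We use the following standard facts. Only (D) involves any analysis.

\MS\NI{\bf (A) Fiber products.}
Let $p:Y\to X$ be \'etale. A continuous map into $Y$ is sc-smooth, or \'etale,
exactly if its composite with $p$ is. If $q:Z\to X$ is sc-smooth, then
$Y\times_XZ\to Z$ is a local homeomorphism, and its domain is metrizable because
M-polyfolds are \cite[Thm.~2.3.10]{HWZ}. Pulling back charts makes $Y\times_XZ$
an M-polyfold that is \'etale over $Z$. Its projection to $Y$ is locally
$p^{-1}\circ q$, so is sc-smooth, and is \'etale if $q$ is.

\MS\NI{\bf (B) Local isomorphisms.}
The sc-Fredholm property, linearizations at zeros, reduced tangent spaces and
orientation bundles are defined locally, and are preserved by local isomorphisms
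of strong bundles with sections. By means of a local inverse of $s$, each
morphism $m:x\to y$ of $\Xx$ extends to a family of morphisms, and thus gives
such an isomorphism from $(W,f)$ near $x$ to $(W,f)$ near $y$.

\MS\NI{\bf (C) Corners} \cite[\S\S2.4--2.5]{HWZ}{\bf.}
Let $z$ be a smooth point of degeneracy index $k\ge0$, and let
$r=(r_1,\dots,r_k)$ be the boundary defining coordinates of a tame chart that
vanish at $z$. Then $\rd r(z):\rT_z\to\R^k$ is onto, and a point $y$ near $z$ has
degeneracy index $k$ exactly if $r(y)=0$. For smooth $y$ near $z$ we have
$\ker\rd r(y)\subset\rT^R_y$, with equality if $r(y)=0$.

\MS\NI{\bf (D) Fredholm theory.}
The zeros of a sc-Fredholm section $h:X\to W$ are smooth points, and the
linearizations there are sc-Fredholm operators. If $E$ is finite dimensional and
$\sigma:X\times E\to W[1]$ is sc-smooth and covers the projection to $X$, then
$h-\sigma$ is a sc-Fredholm section over $X\times E$ \cite[\S3.1]{HWZ}. Near a
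regular zero, the implicit function theorem shows that $Z=h^{-1}(0)$ is a finite
dimensional submanifold with corners, at each point $y$ of which $\rD h(y)$ is
onto with kernel $\rT_yZ$. See \cite[Thms.~3.1.22, 3.1.26 and
\S\S3.5--3.6]{HWZ}, and also \cite{HWZ2}.

\begin{lemma}\label{lem:open}
The regular zeros of a sc-Fredholm section $h$ are open in $Z=h^{-1}(0)$. Near a
regular zero $z$, the map $r$ of {\rm(C)} restricts to a submersion on $Z$.
\end{lemma}

\begin{proof}
By (C) and regularity, $(\rD h(z),\rd r(z))$ maps onto $W_z\oplus\R^k$. Hence
$r|_Z$ is a submersion at $z$, and so at all nearby $y\in Z$. As $\rD h(y)$ is
onto with kernel $\rT_yZ$, the pair $(\rD h(y),\rd r(y))$ is also onto.
Therefore $\rD h(y)$ maps $\ker\rd r(y)\subset\rT^R_y$ onto $W_y$.
\end{proof}

\section{\'Etale groupoids and pullbacks}\label{sec:pull}

Let $\psi:Y\to X$ be \'etale, with (open) image $V$. The {\bf pullback
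groupoid} $\psi^*\Xx$ has object space $Y$, and its morphisms $\phi:u\to v$ are
the triples $(v,m,u)$ with $m\in\Mor_\Xx(\psi(u),\psi(v))$. They are composed as
in $\Xx$, and $\psi(\phi):=m$. The pullbacks of the bundle and the section are
given by
\begin{gather*}
\psi^*W:=Y\times_XW,\qquad \phi\cdot(u,w):=(v,m\cdot w),\\
\Psi(u,w):=w,\qquad \psi^*f(u):=\bigl(u,f(\psi(u))\bigr).
\end{gather*}
The following routine lemma (compare \cite[Ch.~10]{HWZ} and
\cite[\S\S3.4--3.5]{MW}) contains those parts of Theorem~\ref{thm:main} that hold
for any $\psi$.

\begin{lemma}\label{lem:pull}
Suppose that $|\cl_X(\Uu)|\subset|V|$.
\begin{ilist}
\item $V$ satisfies part {\rm(i)} of Theorem~\ref{thm:main}.
\item $\psi^*\Xx$ is an ep-groupoid, $\psi:\psi^*\Xx\to\Xx|_V$ is an
equivalence, and $\Psi:\psi^*\Ww\to\Ww|_V$ is a strong bundle equivalence.
\item $\psi^*f$ is a sc-Fredholm section functor, and $|\psi|$ identifies its
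zero set with $S$. Orientations of $f$ pull back to $\psi^*f$, and
$(N\circ\Psi,\psi^{-1}(\Uu))$ controls compactness of $\psi^*f$.
\end{ilist}
\end{lemma}

\begin{proof}
By (A), the morphism space $Y\times_X\bX\times_XY$ is an M-polyfold that is
\'etale over each factor. The structure maps lie over those of $\Xx$ and so are
sc-smooth. The functor $\psi$ is \'etale and fully faithful by definition. Since
$\pi^{-1}(|U|)=t(s^{-1}(U))$, the map $\pi$ is open. Thus
$\pi\circ\psi:Y\to|V|$ is a continuous open surjection whose fibers are the
orbits of $\psi^*\Xx$, and so $|\psi^*\Xx|\cong|V|$. In particular $|\psi^*\Xx|$
is metrizable. The same argument applies to the inclusions $V\subset X$ and
$P^{-1}(V)\subset W$, which gives (i). It also applies to $\Psi$, which is a local
isomorphism of strong bundles and exhibits $\psi^*\Ww$ and $\psi^*\Ww[1]$ as
pullback groupoids of $\Ww$ and $\Ww[1]$.

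For (ii) it remains to check properness near $u\in Y$. Choose a closed
neighbourhood $C$ of $\psi(u)$ such that $t:s^{-1}(C)\to X$ is proper and $\psi$
has a local inverse $\lambda:C\to Y$ through $u$. If $L\subset Y$ is compact, the
morphisms from $\lambda(C)$ to $L$ are parametrized by the compact set
$$
\bigl\{(v,m)\in L\times\bigl(s^{-1}(C)\cap t^{-1}(\psi(L))\bigr):
t(m)=\psi(v)\bigr\}.
$$
So any closed neighbourhood of $u$ inside $\lambda(C)$ has the required property.

The conditions that define sc-Fredholm section functors, orientations and
auxiliary norms are of two kinds. The local ones are inherited because $\Psi$ is
a local isomorphism taking $\psi^*f$ to $f$. Invariance under morphisms is
inherited because $\Psi$ takes the action of $\phi$ to that of $\psi(\phi)$. The
zero set of $\psi^*f$ is $\psi^{-1}(f^{-1}(0))$, and $S\subset|V|$. Finally,
$|\psi|$ identifies the sets in Definition~\ref{def:poly}~(v) for $\psi^*f$ and
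for $f$, so it suffices to see that the compact closure of the latter lies in
$|V|$. It lies in $\cl(|\Uu|)$, which equals $|\cl_X(\Uu)|$ because $\pi$ is open
and $\Uu$ is saturated.
\end{proof}

\section{The construction by frames}\label{sec:frames}

\subsection{The structure of the groupoid
\texorpdfstring{$\Xx_\Vv$}{X V}}\label{ss:XV}
Recall that an {\bf $i$-frame} at $x\in X$ is a morphism $a$ with $s(a)=x$ and
$t(a)\in U_i$. One exists exactly if $|x|\in F_i$. Any other is then of the form
$\Ga_i(g,t(a))\,a$, so there are at most $\#G_i$ of them. Define
$$
V_I:=\bigl\{\bigl(x,(a_i)_{i\in I}\bigr) :
|x|\in F'_I,\ \ a_i\text{ is an $i$-frame at }x,\ \ a_{\min I}=\id_x\bigr\}.
$$
This is the fiber product over $X$ of the open set
$U_{\min I}\cap\pi^{-1}(F'_I)$ with the \'etale maps $s:t^{-1}(U_i)\to X$ for
$i\in I\less\{\min I\}$. By (A) it is an M-polyfold, the $a_i$ are sc-smooth
functions on it, and
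$$
\psi:\ X_\Vv:={\textstyle\bigsqcup_I}V_I\to X,\qquad (x,(a_i))\mapsto x
$$
is \'etale. This map is finite-to-one, $\psi(V_I)\subset U_{\min I}$, and
$|\psi(V_I)|=F'_I$. We set\footnote{In \cite[Thm.~5.2.6]{MW}, $V$ is the
saturation of $\psi(X_\Vv)$. This does not change $|V|$, and affects no claim of
Theorem~\ref{thm:main} except surjectivity on objects, which requires the present
choice.}
$$
V:=\psi(X_\Vv),\qquad\Xx_\Vv:=\psi^*\Xx,\qquad
\Ww_\Vv:=\psi^*\Ww,\qquad f_\Vv:=\psi^*f ,
$$
and use Lemma~\ref{lem:pull} to identify $|\Xx_\Vv|$ with $|V|=F'$.

For the rest of the paper, $\phi=(v,m,u)$ denotes a morphism from
$u=(x,(a_i))\in V_I$ to $v=(y,(b_j))\in V_J$. For $i\in I\cap J$ the morphism
$b_i\,m\,a_i^{-1}$ has both ends in $U_i$. Hence there is a unique
$c_i(\phi)\in G_i$ with
\begin{equation}\label{eq:c}
b_i\,m\,a_i^{-1}=\Ga_i\bigl(c_i(\phi),t(a_i)\bigr).
\end{equation}
We call $c(\phi):=(c_i(\phi))_{i\in I\cap J}\in G_{I\cap J}\subset G$ the
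{\bf frame cocycle}.

\begin{lemma}\label{lem:c}\leavevmode
\begin{ilist}
\item $c$ is locally constant, and $c_i(\phi'\phi)=c_i(\phi')\,c_i(\phi)$
whenever $\phi',\phi$ are composable and the right side is defined. In particular
$c(\id_u)=1$ and $c(\phi^{-1})=c(\phi)^{-1}$.
\item A morphism is determined by its source, its target, and any one
$c_i(\phi)$.
\item If $J\subset I$, $u\in V_I$, $|u|\in F'_J$ and $g\in G_J$, then exactly one
morphism $\phi$ from $u$ to an object of $V_J$ has $c(\phi)=g$.
\end{ilist}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:c} is continuous in $\phi$ and $\Ga_i$ is a
homeomorphism, so $c_i$ is locally constant. Composing \eqref{eq:c} for $\phi$ and
$\phi'$ gives the product formula, by \eqref{eq:inner} for $\Ga_i$. For (ii),
solve \eqref{eq:c} for $m$. In (iii) we must solve
$$
b_j\,m=\Ga_j(g_j,t(a_j))\,a_j\qquad(j\in J)
$$
for $m$ and the $b_j$, where $b_{\min J}$ has to be an identity. The equation for
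$j=\min J$ defines $m$, and the others then define $j$-frames $b_j$ at $t(m)$.
\end{proof}

\begin{cor}\label{cor:act}
Each $V_I$ is the domain of a local uniformizer $(V_I,G_I,\Ga_I)$. The formula
$\al(g,u):=\Ga_I(g|_I,u)$, $u\in V_I$, defines an inner action of $G$ on
$\Xx_\Vv$, and
\begin{equation}\label{eq:conj}
c(\al(g,u))=g|_I,\qquad c_i(g*\phi)=g_i\,c_i(\phi)\,g_i^{-1}.
\end{equation}
\end{cor}

\begin{proof}
The map $(c,s):\Mor(V_I,V_I)\to G_I\times V_I$ is \'etale by
Lemma~\ref{lem:c}~(i) and bijective by Lemma~\ref{lem:c}~(iii). Let $\Ga_I$ be its
inverse. It satisfies \eqref{eq:inner}, since the two sides of each identity have
the same source and the same value of $c$. Hence so does $\al$. The first formula
in \eqref{eq:conj} holds by definition, and the second follows from it by the
product formula.
\end{proof}

\subsection{The subgroupoid \texorpdfstring{$\XG$}{X V less G} and the poset
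\texorpdfstring{$\Qq$}{Q}}\label{ss:prune}
For $p\in F'$ the sets $I$ with $p\in F'_I$ form a chain. Let
$H(p)\neq\emptyset$ be the smallest. Since $F'_{H(p)}$ is open and misses $C_j$
for $j\notin H(p)$,
\begin{equation}\label{eq:H}
H(p')\subset H(p)\ \text{ for $p'$ near $p$},\qquad
\be_j(p)=0\ \text{ for } j\notin H(p).
\end{equation}
For $\phi:u\to v$ put $H(\phi):=H(|u|)=H(|v|)\subset I\cap J$. We define $\XG$ and
$\Qq$ to have object space $X_\Vv$ and morphism spaces
\begin{align*}
\Mor_{\XG}&:=\{\phi : c_i(\phi)=1\text{ for all } i\in H(\phi)\},\\
\Mor_\Qq&:=\{\phi : I\subset J\text{ and } c(\phi)=1\}.
\end{align*}

\begin{prop}\label{prop:prune}
$\XG$ and $\Qq$ satisfy part {\rm(iv)} of Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:c}~(i), $\XG$ is a subgroupoid. It is open, and hence \'etale,
by \eqref{eq:H} and because $c$ is locally constant. It is nonsingular by
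Lemma~\ref{lem:c}~(ii), and $G$-invariant by \eqref{eq:conj}.

If $\phi:u\to v$ is any morphism and $g:=c(\phi)$, then
$\phi\,\al(g,u)^{-1}:g*u\to v$ lies in $\XG$. So $u$ and $v$ are isomorphic in
$\Xx_\Vv$ exactly if some $g*u$ is isomorphic to $v$ in $\XG$. Thus $|\XG|/G$ and
$|\Xx_\Vv|$ are quotients of $X_\Vv$ by the same equivalence relation.

By Lemma~\ref{lem:c}~(i) again, $\Qq$ is an open subcategory of $\XG$. Its only
morphisms from $V_I$ to $V_I$ are the identities $\Ga_I(1,u)$, so it defines a
partial order. Given $\phi:u\to v$ in $\XG$, Lemma~\ref{lem:c}~(iii) provides a
morphism $q$ from $u$ to an object of $V_{H(\phi)}$ with $c(q)=1$. Both $q^{-1}$
and $\phi\,q^{-1}$ lie in $\Qq$, so $\Qq$ generates $\XG$.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\subsection{Fredholm stabilization over
\texorpdfstring{$\Xx_\Vv$}{X V}}\label{ss:tau}
For $u=(x,(a_i))\in V_I$ identify the fiber of $\Ww_\Vv$ over $u$ with $W_x$, and
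define
\begin{equation}\label{eq:tau}
\tau(u,e):=\be(x)\sum_{i\in I}\be_i(x)\;a_i^{-1}\cdot\tau_i\bigl(t(a_i),e_i\bigr).
\end{equation}

\begin{lemma}\label{lem:cov}
The vector $\tau(u,e)$ depends on $e$ only through the $e_i$ with $i\in H(|u|)$,
and every morphism $\phi:u\to v$ of $\Xx_\Vv$ satisfies
\begin{equation}\label{eq:cov}
\phi\cdot\tau(u,e)=\tau\bigl(v,c(\phi)e\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:H}, only the indices $i\in H(|u|)=H(|v|)\subset I\cap J$ contribute
to $\tau(u,\cdot)$ and $\tau(v,\cdot)$. The functions $\be,\be_i$ take the same
values at $x$ and $y$, and \eqref{eq:c} and \eqref{eq:loceq} give
$$
m\,a_i^{-1}\cdot\tau_i(t(a_i),e_i)
=b_i^{-1}\,\Ga_i\bigl(c_i(\phi),t(a_i)\bigr)\cdot\tau_i(t(a_i),e_i)
=b_i^{-1}\cdot\tau_i\bigl(t(b_i),c_i(\phi)e_i\bigr).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (i)--(iv) follow from Lemma~\ref{lem:pull}, the construction in
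\S\ref{ss:XV}, Corollary~\ref{cor:act} and Proposition~\ref{prop:prune}. Here
$P_\Vv$ is equivariant by the definition of the natural lift, and $f_\Vv$ is
equivariant because it is a functor:
$f_\Vv(g*u)=\al(g,u)\cdot f_\Vv(u)$. We prove (v) in three steps.

\MS\NI{\bf Step 1:} {\it $\tau$ is an equivariant functor and a strong bundle
map.}

Formula \eqref{eq:tau} is linear in $e$. It is sc-smooth with values in $W[1]$,
and hence in $W$, because the $\tau_i$ are, the $a_i$ are sc-smooth, and morphisms
act by a strong bundle map. As $E$ is finite dimensional, $\tau$ is a strong bundle
map. Lemma~\ref{lem:cov}, applied first to a morphism $\phi$ of $\XG$ and then to
$\al(g,u)$, gives
$$
\phi\cdot\tau(u,e)=\tau(v,e),\qquad g*\tau(u,e)=\tau(g*u,ge).
$$
By the first identity, $\tau(\phi,e):=(\phi,\tau(u,e))$ extends $\tau$ to a functor
$\XG\times E\to\Ww_\Vv$ with $P_\Vv\circ\tau=\iota\circ\pr$. By the second, this
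functor is equivariant on objects, and hence on morphisms.

\MS\NI{\bf Step 2:} {\it Compactness is controlled.}

The pair $(N_\Vv,\Uu_\Vv)$ controls compactness by Lemma~\ref{lem:pull}. Let
$K\subset|\Xx_\Vv|$ be the corresponding compact closure in
Definition~\ref{def:poly}~(v). Since $N$ is morphism invariant, we have
$N_\Vv(\tau(u,e))\le\|e\|$, which gives (1) for any ball $O$ of radius at most
$1$. The factor $\be$ in \eqref{eq:tau} gives (2). Outside $\Uu_\Vv$ we have
$\tau=0$ and $f_\Vv\ne0$, and therefore
\begin{equation}\label{eq:K}
\tf(u,e)=0,\quad\|e\|<1\qquad\Longrightarrow\qquad|u|\in K .
\end{equation}

\MS\NI{\bf Step 3:} {\it All zeros of $\tf$ with small $\|e\|$ are regular.}

The section $\tf$ is sc-Fredholm by (D). By Lemma~\ref{lem:open}, the set
$B\subset X_\Vv\times E$ of its nonregular zeros is closed.

We claim that $B$ misses $X_\Vv\times\{0\}$. Let $u=(x,(a_i))\in V_I$ with
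$f(x)=0$. Then $\be(x)=1$, and $\be_i(x)>0$ for some $i$, which lies in $I$ by
\eqref{eq:H}. The linearization of $\tf$ at $(u,0)$ is
$(\xi,e)\mapsto\rD f(x)(\rd\psi(u)\xi)-\tau(u,e)$. So, with $x_i:=t(a_i)$, the
image of the reduced tangent space contains
$$
\rD f(x)(\rT^R_xX)+a_i^{-1}\cdot\tau_i(x_i,E_i)
=a_i^{-1}\cdot\bigl(\rD f(x_i)(\rT^R_{x_i}X)+\tau_i(x_i,E_i)\bigr)=W_x ,
$$
by (B) and \eqref{eq:locsurj}. This proves the claim. Hence each $u\in X_\Vv$ has
an open neighbourhood $D_u$ and a number $\eps_u>0$ such that $B$ misses
$D_u\times\{\|e\|<\eps_u\}$.

Next, extend a morphism $\phi:u\to v$ to a family as in (B), along which $c$ is
constant. By \eqref{eq:cov}, this family together with the isometry $c(\phi)$ of
$E$ is a local isomorphism that preserves $\tf$. So $(u,e)\in B$ exactly if
$(v,c(\phi)e)\in B$, and $B$ even misses
$\pi^{-1}(|D_u|)\times\{\|e\|<\eps_u\}$. Cover $K$ by finitely many of the open
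sets $|D_u|$, and let the radius of $O$ be the minimum of $1$ and the corresponding
$\eps_u$. By \eqref{eq:K}, $B$ misses $X_\Vv\times O$. This is (3).
\end{proof}

\begin{rmk}\label{rmk:same}
The diagram just constructed is isomorphic to the one in \cite{MW}. There, a point
of $V_I$ for $I=\{i_1<\dots<i_k\}$ is a string of morphisms
$x_{i_1}\to\dots\to x_{i_k}$ with $x_i\in U_i$, and its partial composites
$x_{i_1}\to x_i$ are our frames. For $I\subset J$, the morphism called $(I,J,v,g)$
in \cite{MW} is our morphism from $V_I$ to $v$ with $c=g$, which exists and is
unique by Lemma~\ref{lem:c}~(iii) applied to its inverse. Under this dictionary the
formulas for $\psi$, for the morphisms of $\XG$ and for $\tau$ in
\cite[Thms.~5.2.6, 5.4.2]{MW} become ours. The composition laws then agree because
$\psi$ is faithful. \er
\end{rmk}

\subsection{Globally structured multisections}

\begin{proof}[Proof of Corollary~\ref{cor:multi}]
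By \eqref{eq:cov} we may take $\kappa_\phi(h):=c(\phi)h$. Thus morphisms permute
the sc$^+$-sections $\mathfrak s_h$, and $\Lambda_e$ is a functor. This proves (i).

The set $\{\Lambda_e\circ f_\Vv>0\}$ is closed and saturated. For $e\in O$ it lies
over $K$ by \eqref{eq:K}, so its image in $|\Xx_\Vv|$ is compact. By (D), the zero
set $Z$ of $\tf$ in $X_\Vv\times O$ is a manifold with corners. Each $K\cap F'_I$
is $\sigma$-compact, and $V_I\to V_I/G_I\cong F'_I$ is proper. Hence $Z$ lies in
the $\sigma$-compact metrizable space $\pi^{-1}(K)\times O$, and is second
countable.

By (C) and Lemma~\ref{lem:open}, the points of $Z$ with a given degeneracy index
are locally the zeros of a submersion $r|_Z$, and there
$$
\ker\rd(r|_Z)=\ker\rD\tf\cap(\rT^RX_\Vv\times E).
$$
Apply Sard's theorem to the projection of these zero sets to $E$, in countably
many charts of $Z$, extending all maps across the corners. It shows that, for $e$
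outside a $\sigma$-compact null (hence meagre) set, the above kernel projects onto
$E$ at every $(u,e)\in Z$. Since $\rD\tf$ is onto on $\rT^R_uX_\Vv\times E$, it is
then already onto on $\rT^R_uX_\Vv\times\{0\}$. So all zeros of
$f_\Vv-\tau(\cdot,e)$ are regular. Removing the $G$-translates of the exceptional
set proves (ii).
\end{proof}

\appendix

\section{A note on the existence of stabilization data}\label{app}

\begin{lemma}
Every sc-Fredholm section functor with compact zero set has stabilization data.
\end{lemma}

\begin{proof}
Choose $(N,\Uu_0)$ controlling compactness \cite[Thm.~12.4.2]{HWZ}. For (a) and
(b) we use the standard construction, as in \cite[Lemma~5.4.1]{MW}. Each zero $x$
lies in a local uniformizer $(U,G_x,\Ga)$ whose group fixes $x$
\cite[Prop.~7.1.19]{HWZ}. The subspace $\rD f(x)(\rT^R_xX)$ is closed and of finite
codimension, so a complement is spanned by smooth vectors $w_1,\dots,w_d$ with
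$N(w_l)<1$. Extend these to sc$^+$-sections $\sigma_l$ \cite[Lemma~5.3.3]{HWZ}. Let
$E_x$ have the basis $G_x\times\{1,\dots,d\}$, the action $g(h,l)=(gh,l)$ and the
$\ell^1$-norm, and put
$$
\tau_x\bigl(y,(h,l)\bigr):=\Ga(h,h^{-1}*y)\cdot\sigma_l(h^{-1}*y).
$$
Then \eqref{eq:loceq} follows from \eqref{eq:inner}, and \eqref{eq:locsurj} holds
at $x$. By Lemma~\ref{lem:open} for $f-\tau_x$, we can shrink $U$ to an invariant
neighbourhood of $x$ on which \eqref{eq:locsurj} holds at all zeros and
$N(\sigma_l)\le1$. Finitely many such $|U|$ cover $S$.

For (c), take a partition of unity on $F$ subordinate to $(F_i)$
\cite[Thm.~7.5.7]{HWZ}. By Urysohn's lemma there are continuous functions
$\lambda_i:F\to[0,1]$ that equal $1$ on $C_i$ and $0$ outside $F_i$. Imitating the
open stars of a barycentric subdivision, set
$$
F'_I:=\Bigl\{p\in F:\ \min_{i\in I}\lambda_i(p)>\max_{j\notin I}\lambda_j(p)\Bigr\},
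\qquad \max\emptyset:=0 .
$$
On $F'_I$ we have $\lambda_i>0$ for $i\in I$ and $\lambda_j<1$ for $j\notin I$, so
$F'_I$ lies in these $F_i$ and misses these $C_j$. If $i\in I\less J$ and
$j\in J\less I$, then a point of $F'_I\cap F'_J$ would satisfy
$\lambda_i>\lambda_j>\lambda_i$. Each $p\in F$ lies in $F'_I$ for
$I=\{i:\lambda_i(p)>0\}$.

For (d), normality of $|\Xx|$ gives a saturated open set $\Uu$ with
$f^{-1}(0)\subset\Uu\subset\Uu_0$ and $|\cl_X(\Uu)|\subset F'$, and $(N,\Uu)$ still
controls compactness. Let $\be$ be the first function in a partition of unity on
$F'$ subordinate to $(|\Uu|,\,F'\less S)$.
\end{proof}

\end{document}
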